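\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\WW}{\mathbb W}
\newcommand{\Sch}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
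\newcommand{\bm}{\mathbf m}
\newcommand{\bs}{\mathbf s}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hc}{hc}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Super duality and stability for finite $W$-superalgebras]{Super duality and stability for finite $W$-superalgebras of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove super duality for finite $W$-superalgebras of types $\gl$ and $\osp$, allowing arbitrary Jordan types in both the head and the tail. The duality is an equivalence between the categories of all modules that are polynomial over the tail. It is the limit of equivalences which hold at finite rank $n$ in degrees at most $n-2$, and this range is optimal in general. We deduce super duality for whole categories of Whittaker modules, and a character formula for simple modules over $W$-superalgebras in terms of those over $W$-algebras.
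\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Super duality compares a classical Lie algebra and a Lie superalgebra whose Dynkin diagrams share a head and end in infinite tails of type $A$. For parabolic BGG categories it was conjectured in \cite{CWZ08,CW08}, proved in \cite{CL10,CLW11}, and extended in \cite{CLW15,CKW15}.

Cheng and Wang \cite[\S4.3, \S6.5]{CW24} carried super duality over to Whittaker modules and finite $W$-algebras. Their nilpotent element lies in the head and is of standard Levi type. Their categories are the images of integral parabolic BGG categories under the Backelin functor and an equivalence of Losev type \cite{Los12,SX20}, and the duality is transported along these functors. Subsequent work treats the equivalence of Losev type for queer Lie superalgebras \cite{CC25} and irreducible characters in type $A$ \cite{CW26,LP26}.

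\subsection{}
In this paper we remove the restrictions on the nilpotent element and on the modules. Fix finite-dimensional $\mf{sl}(2)$-supermodules $V_0$ and $R$. For a superspace $W$, put
\[
\g_W=\gl(V_0\oplus R\otimes W)\qquad\text{or}\qquad
\g_W=\osp\big(V_0\oplus R\otimes W\oplus(R\otimes W)^*\big),
\]
where in the second case $V_0$ carries an invariant form. The $\mf{sl}(2)$-action provides an even nilpotent element $e\in\g_W$. The finite $W$-superalgebra $\cU_W=U(\g_W,e)$ receives a homomorphism from $\gl(W)$, which depends on a level $c\in\C$.

Let $\cP_W$ be the category of \emph{all} $\cU_W$-modules that are polynomial over $\gl(W)$. These categories are linked by truncation functors. Let $\cP$ and $\ov\cP$ be their limits along $W=\C^{n|0}$ and $W=\C^{0|n}$. Our main result is an equivalence
\[
\cP\stackrel{\cong}{\longrightarrow}\ov\cP,\qquad M\longmapsto M^\natural,
\]
for all $V_0$, $R$ and $c$ (Theorem~\ref{thm:SD}). It transposes the partitions that label $\gl(W)$-types, and it matches parabolic Verma modules and their simple quotients (Theorem~\ref{thm:verma}).

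The setting of \cite{CW24} has $R=\C$, a head which is a Lie algebra, and $e$ of standard Levi type. Here the head may be a superalgebra, and $e$ may be any even nilpotent element in it. Moreover, $e$ need not lie in the head: when $\mf{sl}(2)$ acts nontrivially on $R$, it has infinitely many nontrivial Jordan blocks in the limit. We assume neither integrality nor finite generation, and the head need not act as in a highest weight module.

\subsection{}
The duality is already present at finite rank. A polynomial module is graded by degree. Let $\cP^d_W$ be the quotient of $\cP_W$ by the modules that vanish in degrees $\le d$. We prove that truncation is an equivalence
\[
\cP^d_{W}\stackrel{\cong}{\longrightarrow}\cP^d_{\C^{p|q}}
\qquad\text{whenever }\C^{p|q}\subset W\text{ and }(p+1)(q+1)>d+2
\]
(Theorem~\ref{thm:stab}). In particular $\cP^d_{\C^{n|0}}\cong\cP^d_{\C^{0|n}}$ for $n\ge d+2$. The bound does not depend on $V_0$, $R$ or $c$. For every $d$, truncation to rank $d+1$ can fail to be an equivalence (Proposition~\ref{prop:sharp}).

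\subsection{}
For $e=0$ we obtain a duality for all modules over the infinite-rank Lie (super)algebras that are polynomial over the tail. It restricts to whole categories of Whittaker modules, with arbitrary weights (Corollary~\ref{cor:Wh}).

At finite rank we express the characters of simple modules over a family of $W$-superalgebras, including all the finite-dimensional simple modules, through those over $W$-algebras (Corollary~\ref{cor:char}). This application, unlike the duality, has a parity hypothesis on $R$. It covers, for instance, $U(\osp(m|2n),e)$ for every nilpotent $e\in\mf{so}(m)$. Character formulas were obtained by other methods in type $A$ \cite{CW26} and for Lie superalgebras of type I \cite{Xi21}.

\subsection{}
The proof does not use the known super duality. We first identify truncation by $\C^{1|1}$ with a Duflo--Serganova functor \cite{DS05}, and show that the generators and relations of $\cU_W$ can be lifted along it. Truncation by a single line is then inverted by adding a line of the opposite parity.

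Several ideas come from earlier work. The comparison through an algebra with both kinds of tail is due to Cheng and Lam \cite{CL10}. Entova-Aizenbud, Hinich and Serganova \cite{EHS} proved that the Duflo--Serganova functor is an equivalence on $GL(m|n)$-modules of bounded tensor degree. Describing modules by equivariant operations on polynomial functors is the point of view of the curried algebras of Sam and Snowden \cite{SS22}, and our case $e=0$ is close to their work. Our truncation functors rest on the Levi subquotients of Brundan, Goodwin and Kleshchev \cite{BGK08}.

\subsection{}
Section~\ref{sec:W} adapts the required results of \cite{GG02,BGK08} to superalgebras. Section~\ref{sec:pol} introduces polynomial modules and truncation. The finite-rank equivalence is proved in Section~\ref{sec:stab}. Section~\ref{sec:SD} contains super duality and its applications.

Throughout, vector spaces are complex superspaces, morphisms are even, and $\Pi$ is the parity shift. Brackets, tensor products and symmetric algebras are taken in the super sense.

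\section{Finite $W$-superalgebras and their Levi subquotients}\label{sec:W}

This section collects the structure theory that we need. The arguments are those of \cite{GG02,BGK08}. We include them because we need equivariant statements, for superalgebras and for arbitrary Levi subalgebras.

\subsection{Basic setup}
Let $\g$ be a finite-dimensional Lie superalgebra with an even nondegenerate supersymmetric invariant form. Let $\{e,h,f\}\subset\g_{\bar0}$ be an $\mf{sl}(2)$-triple, possibly zero, and let $\g=\bigoplus_i\g(i)$ be the grading by $\ad h$. Put
\[
\p=\bigoplus_{i\ge0}\g(i),\qquad \n=\bigoplus_{i<0}\g(i),\qquad \chi=(e|\cdot),
\]
and write $x=x_\p+x_\n$ for $x\in\g$. Let $\g_e$ be the centralizer of $e$, and let $\g_e(i)=\g_e\cap\g(i)$.

Let $A$ be the Weyl superalgebra generated by a copy $\g(-1)^\circ$ of $\g(-1)$, with $[a^\circ,b^\circ]=-\chi([a,b])$. Set $x^\circ=0$ for $x\in\g(i)$, $i\ne-1$. The map
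\[
\nu:\n\longrightarrow\widetilde U:=U(\g)\otimes A,\qquad \nu(b)=b-\chi(b)-b^\circ,
\]
is a Lie homomorphism. The subalgebra $P=U(\p)\otimes A$ maps bijectively onto $Q=\widetilde U/\widetilde U\nu(\n)$. Hence $\n$ acts on $P$ through $\nu$. On generators,
\begin{equation}\label{eq:naction}
b\cdot x=[b,x]_\p+[b,x]^\circ+\chi([b,x]),\qquad b\cdot a^\circ=\chi([b,a])
\qquad(x\in\p,\ a\in\g(-1)).
\end{equation}
The finite $W$-superalgebra is the subalgebra
\[
U(\g,e)=P^{\n}\subset P.
\]
This is the model of \cite[\S2.2]{BGK08}. For its comparison with the definition by a Lagrangian subspace of $\g(-1)$, when one exists, see \cite{GG02,BGK08,Zh14}.

For $x\in\g_e(0)$, let $x_A\in A$ be the symmetrized quadratic element with $[x_A,a^\circ]=[x,a]^\circ$, and put $\mu(x)=x+x_A$. Then $[\mu(x),\cdot]$ is the natural action of $x$ on $\widetilde U$. It preserves $\nu(\n)$, so $\mu$ is a Lie homomorphism $\g_e(0)\to U(\g,e)$.

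\subsection{PBW bases}
The Kazhdan filtration $F_\bullet P$ places $\g(i)$ in degree $i+2$ and $\g(-1)^\circ$ in degree $1$. We have $[F_k,F_l]\subset F_{k+l-2}$ and $\gr P=S(\widetilde\p)$, where $\widetilde\p=\p\oplus\g(-1)^\circ$. We call the usual polynomial degree on $S(\widetilde\p)$ the \emph{order}.

An even linear map $\sigma:\g_e\to U(\g,e)$ is a \emph{generating map} if, for $x\in\g_e(i)$, the element $\sigma(x)$ lies in $F_{i+2}$ and its symbol is $x$ plus terms of order at least $2$.

\begin{lem}\label{lem:PBW}
There is a $\g_e(0)$-equivariant generating map. For any generating map $\sigma$ and any ordered homogeneous basis of $\g_e$, the ordered monomials in $\sigma(\g_e)$ of Kazhdan degree $\le k$, with odd exponents at most $1$, form a basis of $F_kU(\g,e)$.
\end{lem}

\begin{proof}
Write $\widetilde\p=\g_e\oplus\mf r$ with $\mf r=(\p\cap[f,\g])\oplus\g(-1)^\circ$. The pairing $\chi([b,x])$ vanishes for $x\in\g_e$ and identifies $\mf r$ with $\n^*$.

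Filter the Chevalley--Eilenberg complex $S(\Pi\n^*)\otimes P$ by giving $\g(-i)^*$ Kazhdan degree $i$. The filtered pieces are finite-dimensional subcomplexes. By \eqref{eq:naction}, the differential of the associated graded complex $S(\Pi\n^*\oplus\widetilde\p)$ is $\partial_0+\partial_1$. Here $\partial_1$ raises the total order by one, and $\partial_0$ is the Koszul differential of $\mf r\cong\n^*$. The cohomology of $\partial_0$ is $S(\g_e)$, in cohomological degree zero. It follows that $\dim F_kU(\g,e)=\dim F_kS(\g_e)$.

The term of lowest order in the symbol of a nonzero element of $U(\g,e)$ is killed by $\partial_0$, so it lies in $S(\g_e)$. Identify $P$ with $S(\widetilde\p)$ by symmetrization, and project along $\mf r$. The resulting equivariant map $U(\g,e)\to S(\g_e)$ is injective on associated graded spaces, so it is a filtered isomorphism. Its inverse restricts to a generating map on $\g_e$.

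For any generating map, the symbols of the ordered monomials have linearly independent terms of lowest order. The dimension count shows that these monomials form a basis.
\end{proof}

\subsection{Levi subquotients}
Let $\theta\in\g_e(0)$ be even, with $\ad\theta$ diagonalizable over $\Z$. Decompose $\g=\fu^-\oplus\fl\oplus\fu^+$ by the sign of the $\theta$-weight. Then $e,h,f\in\fl$, and a subscript $\fl$ will denote the objects attached to $\fl$.

For an algebra $B$ graded by $\theta$-weights, let $B^\theta$ be its weight zero part. Let $B^\sharp\subset B^\theta$ be the ideal spanned by the products $uv$ with $u$ of weight $k>0$ and $v$ of weight $-k$. We have $P^\theta=P_\fl\oplus P^\sharp$, and we denote the projection by $\hc:P^\theta\to P_\fl$. Define a character of $\fl\cap\p$ by
\[
\gamma(x)=\str\big(\ad x\mid\fu^+/(\fu^+\cap\p)\big).
\]
Let $\pi:P^\theta\to P_\fl$ be $\hc$ followed by the automorphism which fixes $A_\fl$ and sends $x\in\fl\cap\p$ to $x-\gamma(x)$.

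\begin{prop}\label{prop:levi}
The map $\pi$ induces an isomorphism $U(\g,e)^\theta/U(\g,e)^\sharp\cong U(\fl,e)$. If $\sigma$ is a $\theta$-equivariant generating map, then $\pi\sigma|_{\fl_e}$ is a generating map for $\fl$. For $x\in\fl_e(0)$,
\begin{equation}\label{eq:beta}
\pi\mu(x)=\mu_\fl(x)+\beta(x),\qquad
\beta(x)=\tfrac12\str\big(\ad x\mid\fu^+\cap\g(-1)\big)-\gamma(x).
\end{equation}
In particular, $\pi$ is $\fl_e(0)$-equivariant.
\end{prop}

\begin{proof}
We first show that $\pi$ maps $U(\g,e)^\theta$ into $U(\fl,e)$, following \cite[\S2.3, \S4.1]{BGK08}. The formulas are written for $\g$ even. They are multilinear identities built from brackets and contractions, so the general case follows by the Koszul sign rule, with traces replaced by supertraces.

Choose a basis $\{b_i\}$ of $\n$ consisting of weight vectors for $h$ and $\theta$. Let $\mathrm{Cl}$ be generated by $\Pi\n=\{\bar b\}$ and $\Pi\n^*=\langle\psi^i\rangle$, of ghost degrees $-1$ and $1$, with $[\bar b_i,\psi^k]=\delta_{ik}$. Put $C=\widetilde U\otimes\mathrm{Cl}$. Bracketing with $\bar b_i$ is differentiation in $\psi^i$. Therefore
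\begin{equation}\label{eq:ghost}
\text{an element of ghost degree $1$ is determined by its brackets with all $\bar b$.}
\end{equation}
The formula $\rho(T)=-\sum_i\psi^i\,\ov{Tb_i}$ defines a Lie homomorphism $\gl(\n)\to\mathrm{Cl}$ with $[\rho(T),\bar b]=\ov{Tb}$. For $x\in\g$, write $\rho(x)$ for its value on $b\mapsto[x,b]_\n$. The element $\delta=\sum_i\psi^i\big(\nu(b_i)+\frac12\rho(b_i)\big)$ satisfies
\[
[\delta,\bar b]=\nu(b)+\rho(b).
\]
Let $\phi:P\to C$ be the homomorphism that fixes $A$ and sends $x\in\p$ to $x+\rho(x)$. We claim that
\begin{equation}\label{eq:brst}
[\delta,\phi(u)]=\sum_i\psi^i\phi(b_i\cdot u)\qquad(u\in P).
\end{equation}

This is immediate for $u=a^\circ$. For $u=x\in\p$, the brackets of the two sides with $\bar b$ are $b\cdot x+\rho(T_1)$ and $b\cdot x+\rho(T_2)$, where
\begin{align*}
T_1(a)&=\big([[x,b]_\n,a]-[x,[b,a]]+[b,[x,a]_\n]\big)_\n,\\
T_2(a)&=-\big([[x,b]_\p,a]+[b,[x,a]_\p]\big)_\n .
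\end{align*}
The Jacobi identity gives $T_1=T_2$, so \eqref{eq:ghost} gives the claim for $x$. Since $\phi(\p)$ normalizes $\Pi\n^*$, the Leibniz rule now shows that for any $u$ we have $[\delta,\phi(u)]=\sum_i\psi^i\phi(u_i)$ with some $u_i\in P$. Apply this to the vector $1\otimes1$ of the $C$-module $Q\otimes S(\Pi\n^*)$. That vector is killed by $\delta$ and by all $\bar b$, and we get $u_i=b_i\cdot u$. This proves \eqref{eq:brst}. It also shows that $u\in U(\g,e)$ if and only if $[\delta,\phi(u)]=0$.

There is again a projection $\hc:C^\theta\to C_\fl$ with kernel $C^\sharp$. Reordering the terms of $\rho(x)$ with $b_i\in\fu^+$ gives
\[
\hc\rho(x)=\rho_\fl(x)-\gamma(x)\quad(x\in\fl\cap\p),\qquad
\hc\rho(b)=\rho_\fl(b)\quad(b\in\fl\cap\n).
\]
The first equality gives $\hc\circ\phi=\phi_\fl\circ\pi$. The second, with \eqref{eq:ghost}, gives $\hc\delta=\delta_\fl$. Hence $[\delta_\fl,\phi_\fl\pi(u)]=0$ for $u\in U(\g,e)^\theta$, that is, $\pi(u)\in U(\fl,e)$.

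The map $\pi$ is filtered, and $\gr\pi$ sets the variables of nonzero weight to zero. So $\pi\sigma|_{\fl_e}$ is a generating map. Order a weight basis of $\g_e$ with the positive weights on the left and the negative weights on the right. An ordered monomial of weight zero either involves only $\fl_e$ or lies in $U(\g,e)^\sharp$, which $\pi$ kills. The monomials of the first kind map to a basis of $U(\fl,e)$. This proves the isomorphism. Finally, \eqref{eq:beta} follows by reordering the symmetrized element $x_A$.
\end{proof}

Let $I$ be the left ideal of $U(\g,e)$ generated by the elements of negative $\theta$-weight. The \emph{parabolic Verma module} of a $U(\fl,e)$-module $E$ is
\[
\Delta(E)=\big(U(\g,e)/I\big)\otimes_{U(\fl,e)}E.
\]

\begin{lem}\label{lem:vermabasis}
For any $\theta$-equivariant generating map $\sigma$, we have $\Delta(E)=\bigoplus_u u\otimes E$, where $u$ runs over the ordered monomials in $\sigma(\g_e\cap\fu^+)$.
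\end{lem}

\begin{proof}
Use the order chosen above. Let $I'\subset I$ be the span of the ordered monomials ending in a generator of negative weight. It contains all elements of negative weight. By Proposition~\ref{prop:levi}, it suffices to prove $I'=I$.

We show by induction on Kazhdan degree that $u\sigma(y)\in I'$ for an ordered monomial $u$ and a generator $y$ of negative weight. Write $u=u_1u_2$, where $u_2$ collects the factors of negative weight. Then $u_2\sigma(y)$ is a multiple of an ordered monomial in such factors, plus an element of negative weight and smaller Kazhdan degree. The latter is a combination of terms $u'\sigma(y')$ with $y'$ of negative weight, and induction applies to $u_1u'\sigma(y')$.
\end{proof}

\section{Polynomial modules and truncation functors}\label{sec:pol}

In this section we define the categories $\cP_W$ and $\cP_W^d$ and the functors between them.

\subsection{Heads and tails}
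Fix finite-dimensional $\mf{sl}(2)$-supermodules $V_0$ and $R\neq0$. For a finite-dimensional superspace $W$ we consider two cases:
\begin{align*}
\text{type }\gl:&\quad V_W=V_0\oplus R\otimes W, &&\g_W=\gl(V_W);\\
\text{type }\osp:&\quad V_W=V_0\oplus R\otimes W\oplus(R\otimes W)^*, &&\g_W=\osp(V_W).
\end{align*}
In type $\osp$, the space $V_0$ has an even nondegenerate supersymmetric $\mf{sl}(2)$-invariant form, and the other two summands are isotropic and dually paired. We use the form $\str(xy)$ in type $\gl$ and $\frac12\str(xy)$ in type $\osp$.

The action of $\mf{sl}(2)$ defines a triple in $\g_W$. We call $\mf H=\g_{\{0\}}$ the \emph{head} and $\mf t_W=\gl(R\otimes W)$ the \emph{tail}, and we put
\[
\cU_W=U(\g_W,e),\qquad \cH=U(\mf H,e),\qquad \cT_W=U(\mf t_W,e),\qquad \mf c=\mf H_e(0).
\]
Note that $\cT_W$ is the case $V_0=0$ of type $\gl$. The algebra $\mf c\oplus\gl(W)$ lies in $(\g_W)_e(0)$.

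\begin{ex}
Let $V_0$ and $R$ be both even or both odd, of dimensions $m$ and $r$. The pair $(\g_{\C^{n|0}},\g_{\C^{0|n}})$ is one of
\[
\big(\gl(m+rn),\gl(m|rn)\big),\quad
\big(\mf{so}(m+2rn),\osp(m|2rn)\big),\quad
\big(\mf{sp}(m+2rn),\osp(2rn|m)\big).
\]
Every even nilpotent element of $\gl(m|r)$ occurs in the first family, with $n=1$.
\end{ex}

Let $W=W'\oplus W''$ and $\theta=\id_{W''}$. Then $\fl=\g_{W'}\oplus\mf t_{W''}$, and Proposition~\ref{prop:levi} gives a surjection
\[
\pi_{W',W''}:\cU_W^{\theta}\longrightarrow\cU_{W'}\otimes\cT_{W''}.
\]
We write $\pi^{\cT}_{W',W''}$ for this map in the case of the algebras $\cT_W$.

These maps are transitive. If $W=W_1\oplus W_2\oplus W_3$, then on elements of weight zero for both $\id_{W_2}$ and $\id_{W_3}$,
\begin{equation}\label{eq:trans}
(\pi_{W_1,W_2}\otimes1)\circ\pi_{W_1\oplus W_2,W_3}
=(1\otimes\pi^{\cT}_{W_2,W_3})\circ\pi_{W_1,W_2\oplus W_3}.
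\end{equation}
Indeed, both sides are defined on the corresponding subalgebra of $P$. Both kill the monomials ending in a generator of negative weight for $\id_{W_2}+2\id_{W_3}$. On the Levi part of $P$ they agree, by additivity of the supertrace.

As a $\g_{W'}$-module, $\fu^+$ is the sum of $\Hom(V_{W'},R\otimes W'')$ and a trivial module. So there are a scalar $\kappa$ and a character $\beta_0$ of $\mf c$, independent of $W'$ and $W''$, with
\[
\beta(x)=\kappa\sdim W''\cdot\str x\quad(x\in\gl(W')),\qquad
\beta(y)=\sdim W''\cdot\beta_0(y)\quad(y\in\mf c).
\]
Fix a \emph{level} $c\in\C$, and define a Lie homomorphism $j_W:\mf c\oplus\gl(W)\to\cU_W$ by
\[
j_W(x)=\mu(x)-(c+\kappa\sdim W)\str x,\qquad j_W(y)=\mu(y)-\sdim W\cdot\beta_0(y).
\]
By \eqref{eq:beta},
\begin{equation}\label{eq:j}
\pi_{W',W''}\big(j_W(z)\big)=j_{W'}(z)\otimes1\qquad(z\in\mf c\oplus\gl(W')).
\end{equation}

\subsection{Polynomial modules}
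Let $\Sch_\la$ be the Schur functor of a partition $\la$. A $\gl(W)$-module is \emph{polynomial} if it is a direct sum of modules $\Sch_\la(W)$ and their parity shifts. We use the following facts from \cite{Ser84,BR87}; see also \cite[Chapter 3]{CW12}.

The module $W^{\otimes k}$ is polynomial. For $W=\C^{p|q}$, we have $\Sch_\la(W)\neq0$ if and only if $\la_{p+1}\le q$. The nonzero $\Sch_\la(W)$ are simple, with only scalar endomorphisms, and they are pairwise nonisomorphic even up to parity. Also $\Sch_\la(\C^{0|n})\cong\Pi^{|\la|}\Sch_{\la'}(\C^n)$, where $\la'$ is the transpose of $\la$.

Let $\cP_W$ be the category of all $\cU_W$-modules that are polynomial over $\gl(W)$ through $j_W$. The eigenvalue of $\id_W$ will be called the \emph{degree}, and we write $M[a]$ and $\cU_W[a]$ for the components of degree $a$. For $M\in\cP_W$ we have
\[
M=\bigoplus_\la M^\la\otimes\Sch_\la(W),
\]
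summed over the $\la$ with $\Sch_\la(W)\ne0$. The multiplicity spaces $M^\la$ are $\mf c$-modules.

Put $Y=(\g_W)_e=Y_+\oplus Y[0]\oplus Y_-$, according to the sign of the degree. The $\gl(W)$-module $Y$ is a direct summand of $V_W\otimes V_W^*$, and $Y_+$ is polynomial. Fix a $\gl(W)$-equivariant generating map $\sigma:Y\to\cU_W$.

\subsection{Truncation functors}
Let $W=W'\oplus W''$ and $\theta=\id_{W''}$. For a polynomial $\gl(W)$-module $M$, let $\Tr M=\Tr^W_{W'}M$ be the kernel of $\theta$. The algebra $\gl(W'')$ acts trivially on it, and $\Tr\Sch_\la(W)=\Sch_\la(W')$.

Now let $M\in\cP_W$. The eigenvalues of $\theta$ on $M$ are nonnegative, so the elements of negative $\theta$-weight kill $\Tr M$. By Proposition~\ref{prop:levi}, $\Tr M$ is a module over $\cU_{W'}\otimes\cT_{W''}$. Restricting to the first factor and using \eqref{eq:j}, we obtain an exact functor
\[
\Tr^W_{W'}:\cP_W\longrightarrow\cP_{W'}.
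\]
It preserves degrees, and it preserves the $\mf c$-module $M^\la$ whenever $\Sch_\la(W')\neq0$. By \eqref{eq:trans}, a composite of truncation functors is equal to the truncation functor for the composite inclusion.

\subsection{Modules in bounded degree}
Fix $d\ge0$. A \emph{$d$-module} over $\cU_W$ consists of polynomial $\gl(W)$-modules $N[a]$ of degree $a$, for all integers $a\le d$, and a unital associative action
\[
\cU_W[b-a]\otimes N[a]\longrightarrow N[b]\qquad(a,b\le d),
\]
in which $j_W(x)$ acts as $x$ for $x\in\gl(W)$. Here $N[a]=0$ for $a<0$. Let $\cP_W^d$ be the category of $d$-modules. Clearly
\begin{equation}\label{eq:limd}
\cP_W\cong\varprojlim_d\cP_W^d.
\end{equation}

\begin{lem}\label{lem:quot}
The functor $M\mapsto M[\le d]$ identifies $\cP_W^d$ with the Serre quotient of $\cP_W$ by the modules that vanish in degrees $\le d$.
\end{lem}

\begin{proof}
Consider the locally unital algebra $\bigoplus_{a,b\in\Z}1_b\,\cU_W[b-a]\,1_a$. A $d$-module $N$ is a module over its corner $a,b\le d$. The induced module $M$ is a graded $\cU_W$-module with $M[\le d]=N$. By Lemma~\ref{lem:PBW}, it is a quotient of $S(Y_+)\otimes N$ as a graded $\gl(W)$-module, so $M\in\cP_W$. Thus the exact functor $M\mapsto M[\le d]$ has a fully faithful left adjoint.
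\end{proof}

In particular, truncation induces functors $\Tr^W_{W'}:\cP_W^d\to\cP_{W'}^d$, given by the same construction as before.

We next describe $d$-modules by generators and relations that stay in degrees $\le d$. Let $\bm:T(Y)\to\cU_W$ be the algebra homomorphism extending $\sigma$. Regard symmetric powers as spaces of symmetric tensors. By Lemma~\ref{lem:PBW}, $\bm$ restricts to a filtered isomorphism on $S(Y_+)\otimes S(Y[0])\otimes S(Y_-)\subset T(Y)$. Let $\bs:\cU_W\to T(Y)$ be its inverse. Both $\bm$ and $\bs$ are $\gl(W)$-equivariant. Put
\[
r(x,y)=x\otimes y-(-1)^{|x||y|}y\otimes x-\bs\big([\sigma(x),\sigma(y)]\big),
\]
so that $\bm r=0$.

A word $y_k\otimes\dots\otimes y_1$ in homogeneous elements is \emph{$a$-admissible} if
\[
a+\deg y_1+\dots+\deg y_i\le d\qquad(0\le i\le k).
\]
We use the same term for linear combinations of such words. If $u\in\cU_W[b-a]$ with $a,b\le d$, then $\bs(u)$ is $a$-admissible, because its letters of negative degree act first and those of positive degree act last.

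\begin{lem}\label{lem:pres}
Let $N[a]$, $a\le d$, be superspaces with even maps $\alpha:Y[i]\otimes N[a]\to N[a+i]$ for $a,a+i\le d$. Through $\alpha$, the $a$-admissible tensors act on $N[a]$. Suppose that $r(x,y)$ kills $N[a]$ whenever $x\otimes y$ and $y\otimes x$ are both $a$-admissible. Then $uv:=\bs(u)v$ is a unital associative action $\cU_W[b-a]\otimes N[a]\to N[b]$, for $a,b\le d$, in which $\sigma(y)$ acts as $\alpha(y\otimes\cdot)$.
\end{lem}

\begin{proof}
We show by induction on Kazhdan degree that an $a$-admissible tensor $w$ acts on $N[a]$ as $\bs\bm(w)$. Let $w$ be a word with adjacent letters $x\otimes y$. Suppose that $\deg x\le\deg y$, or that $x$ and $y$ lie in the same one of $Y_+$ and $Y_-$. Then the word obtained by interchanging them is again $a$-admissible. By hypothesis, the signed interchange alters the action of $w$ by that of the tensor in which $x\otimes y$ is replaced by $\bs([\sigma(x),\sigma(y)])$. This tensor is $a$-admissible and has smaller Kazhdan degree. It also accounts exactly for the change in $\bm(w)$.

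These interchanges suffice to sort $w$ into $T(Y_+)T(Y[0])T(Y_-)$ and then to symmetrize each of the three blocks. Hence $w$ has the same action, and the same image under $\bm$, as a sum $w_0+w_1$ with $w_0$ in the image of $\bs$ and $w_1$ admissible of smaller Kazhdan degree. Since $\bs\bm(w_0)=w_0$, induction proves the assertion. Applying it to $w=\bs(u')\otimes\bs(u)$ gives associativity.
\end{proof}

\section{Stability at finite rank}\label{sec:stab}

In this section we prove that $\cP_W^d$ is independent of $W$ once $W$ is large enough. Call $\C^{p|q}$ \emph{$d$-large} if $(p+1)(q+1)>d+2$. This means that $\Sch_\la(\C^{p|q})\ne0$ for all $|\la|\le d+2$.

\subsection{The Duflo--Serganova functor}\label{ss:DS}
In \S\ref{ss:DS} and \S\ref{ss:11}, let $W=W'\oplus W''$ with $W''=\C^{1|1}$. Let $\xi,\eta\in\gl(W'')$ be the two odd matrix units, so that $\xi^2=0$ and $[\xi,\eta]=\theta=\id_{W''}$. For a $\gl(W)$-module $X$, the cohomology
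\[
H(X)=\ker\xi/\operatorname{im}\xi
\]
is a $\gl(W')$-module. The functor $H$ commutes with direct sums and tensor products, and it sends $W$ and $W^*$, with their duality, to $W'$ and $W'^*$.

The eigenspaces of $\theta$ with nonzero eigenvalue are acyclic. Therefore $H(M)=\Tr M$ for polynomial $M$. Moreover $\gl(W'')$ is acyclic, so $H(\g_W)=\g_{W'}$, compatibly with $\mf{sl}(2)$. Thus $H(Y)=Y':=(\g_{W'})_e$.

\begin{lem}\label{lem:hom}
Let $W'$ be $d$-large, and let $M_1,M_2$ be polynomial $\gl(W)$-modules of degrees $a,b\le d$. Let $X$ be a direct summand of a finite sum of modules $W^{\otimes k}\otimes(W^*)^{\otimes l}$ with $k+l\le4$, and of their parity shifts. Then
\[
H:\Hom_{\gl(W)}(X\otimes M_1,M_2)\longrightarrow\Hom_{\gl(W')}(HX\otimes\Tr M_1,\Tr M_2)
\]
is bijective.
\end{lem}

\begin{proof}
We may assume that $X=W^{\otimes k}\otimes(W^*)^{\otimes l}$. By duality, the map becomes the effect of $\Tr$ on $\Hom_{\gl(W)}(W^{\otimes k}\otimes M_1,W^{\otimes l}\otimes M_2)$. Its source and target vanish unless $a+k=b+l$. In that case the common degree is at most $d+\min(k,l)\le d+2$. In these degrees $\Tr$ is an equivalence between the categories of polynomial modules, since $W'$ is $d$-large.
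\end{proof}

The lemma applies when $X$ is $\gl(W)$, $Y[i]$ or $Y[i]\otimes Y[i']$.

\begin{lem}\label{lem:DS}
There is a homomorphism $\ov\pi:H(\cU_W)\to\cU_{W'}$ with the following properties.
\begin{enumerate}
\item The map $\sigma'=\ov\pi\circ H(\sigma):Y'\to\cU_{W'}$ is a $\gl(W')$-equivariant generating map.
\item We have $\ov\pi\circ H(j_W)=j_{W'}$ on $\gl(W')$.
\item For $M\in\cP_W^d$, the induced action of $H(\cU_W)$ on $H(M)=\Tr M$ is the pullback along $\ov\pi$ of the action of $\cU_{W'}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:PBW}, $\cT_{W''}\cong S(\End(R)_e\otimes\gl(W''))$ as a $\gl(W'')$-module. Let $\epsilon:\cT_{W''}\to\C$ be the constant term. Since $\gl(W'')$ is acyclic, so are its positive symmetric powers, and hence $\ker\epsilon$ is acyclic. Thus every cocycle $w\in\cU_{W'}\otimes\cT_{W''}$ has the form
\begin{equation}\label{eq:cocycle}
w=(1\otimes\epsilon)(w)\otimes1+\xi\cdot z .
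\end{equation}
As $H(\cU_W)=H(\cU_W^\theta)$, the equivariant homomorphism $\pi=\pi_{W',W''}$ induces a homomorphism $\ov\pi:H(\cU_W)\to\cU_{W'}$. On cocycles it is $(1\otimes\epsilon)\pi$.

On symbols, $1\otimes\epsilon$ sets the variables of $\mf t_{W''}$ to zero. So (1) follows from Proposition~\ref{prop:levi}. Part (2) follows from \eqref{eq:j}.

For (3), let $u\in\cU_W^\theta$ be a homogeneous cocycle. It acts on $\Tr M$ through $w=\pi(u)$. Lift the element $z$ of \eqref{eq:cocycle} to $\widetilde z\in\cU_W^\theta$ of the same degree. Then $\xi\cdot z$ acts as the commutator of $\xi$ and $\widetilde z$. This is zero, because $\widetilde z$ preserves $\Tr M$ and $\xi$ kills $\Tr M$.
\end{proof}

\subsection{Truncation by $\C^{1|1}$}\label{ss:11}

\begin{prop}\label{prop:11}
If $W'$ is $d$-large and $W=W'\oplus\C^{1|1}$, then $\Tr:\cP_W^d\to\cP_{W'}^d$ is an equivalence.
\end{prop}

\begin{proof}
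We first prove full faithfulness. Let $M_1,M_2\in\cP_W^d$, and let $g':\Tr M_1\to\Tr M_2$ be a morphism. By Lemma~\ref{lem:hom}, $g'$ extends uniquely to a $\gl(W)$-map $g:M_1\to M_2$. For $a,a+i\le d$, consider the equivariant map
\[
Y[i]\otimes M_1[a]\longrightarrow M_2[a+i],\qquad
y\otimes v\longmapsto g(\sigma(y)v)-\sigma(y)g(v).
\]
By Lemma~\ref{lem:DS}(3), $H$ sends it to $y\otimes v\mapsto g'(\sigma'(y)v)-\sigma'(y)g'(v)$, which is zero. So the map itself is zero by Lemma~\ref{lem:hom}. Every $u\in\cU_W[b-a]$ with $a,b\le d$ acts on degree $a$ through the admissible tensor $\bs(u)$. Hence $g$ is a morphism of $d$-modules.

For essential surjectivity, let $N\in\cP_{W'}^d$. Choose polynomial $\gl(W)$-modules $M[a]$ with $\Tr M[a]=N[a]$. By Lemma~\ref{lem:hom}, there are unique equivariant maps
\[
\alpha:Y[i]\otimes M[a]\longrightarrow M[a+i]\qquad(a,a+i\le d)
\]
such that $H(\alpha)(y\otimes v)=\sigma'(y)v$.

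Let $t:X\to T(Y)$ be any equivariant map whose values are $a$-admissible of degree $b-a$. Acting through $\alpha$ gives an equivariant map $t_\alpha:X\otimes M[a]\to M[b]$. The functor $H$ is monoidal, and $\ov\pi\circ H(\bm):T(Y')\to\cU_{W'}$ is the homomorphism extending $\sigma'$. Since $N$ is a $d$-module, it follows that
\begin{equation}\label{eq:key}
H(t_\alpha)(x\otimes v)=\big(\ov\pi\,H(\bm t)(x)\big)\,v\qquad(x\in HX,\ v\in N[a]).
\end{equation}

Take $t=r$ on $X=Y[i]\otimes Y[i']$, where $a$, $a+i$, $a+i'$ and $a+i+i'$ are at most $d$. Since $\bm r=0$, we get $H(r_\alpha)=0$, and so $r_\alpha=0$ by Lemma~\ref{lem:hom}. Lemma~\ref{lem:pres} therefore gives an associative action of $\cU_W$ on the spaces $M[a]$.

Next take $t=\bs j_W$ on $X=\gl(W)$. By \eqref{eq:key} and Lemma~\ref{lem:DS}(2), $H(t_\alpha)$ is the given action of $\gl(W')$ on $N[a]$. By Lemma~\ref{lem:hom}, $t_\alpha$ is the given action of $\gl(W)$ on $M[a]$. Thus $M\in\cP_W^d$.

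By Lemma~\ref{lem:DS}(3), the elements $\sigma'(y)$ act in the same way on $\Tr M$ and on $N$. Since $\sigma'$ is a generating map, the ordered monomials in these elements span $\cU_{W'}$. With the factors ordered as in $\bs$, they are admissible. Hence $\Tr M=N$ as $d$-modules.
\end{proof}

\subsection{The stable range}

\begin{thm}\label{thm:stab}
Let $W=W'\oplus W''$ with $W'$ $d$-large and $W''$ arbitrary. Then
\[
\Tr^W_{W'}:\cP_W^d\longrightarrow\cP_{W'}^d
\]
is an equivalence. In particular, for $n\ge d+2$ we have equivalences
\[
\cP^d_{\C^{n|0}}\stackrel{\cong}{\longleftarrow}\cP^d_{\C^{n|n}}\stackrel{\cong}{\longrightarrow}\cP^d_{\C^{0|n}}.
\]
\end{thm}

\begin{proof}
By transitivity we may assume that $W''=L$ is a line, of either parity. Put $W_2=W\oplus\Pi L$ and $W_3=W_2\oplus L$, and consider the truncation functors
\[
\cP^d_{W_3}\xrightarrow{\ T_3\ }\cP^d_{W_2}\xrightarrow{\ T_2\ }\cP^d_{W}\xrightarrow{\ T_1\ }\cP^d_{W'}.
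\]
Both $T_1T_2$ and $T_2T_3$ are truncations by $\C^{1|1}$, so they are equivalences by Proposition~\ref{prop:11}. Thus $T_2$ has a left and a right quasi-inverse, and is an equivalence. Hence so is $T_1$.
\end{proof}

\begin{prop}\label{prop:sharp}
Take type $\gl$, with $V_0=0$, $R=\C^2$, $e=0$ and $c=0$. For every $d\ge0$, the truncation functor $\cP^d_{\C^{d+2}}\to\cP^d_{\C^{d+1}}$ is not essentially surjective.
\end{prop}

\begin{proof}
Put $n=d+1$. Here $\cU_W=U(\gl(R\otimes W))$ lies in degree zero, so $d$-modules are ordinary modules. Let $N$ be the twist of the $\gl(R\otimes\C^n)$-module $(R\otimes\C^n)^*$ by the character $\frac12\operatorname{tr}$. As a $\gl(n)$-module, $N\cong R^*\otimes\Lambda^{n-1}\C^n$, so $N\in\cP^d_{\C^n}$. The algebra $\mf{sl}(R)\otimes E_{nn}$ acts nontrivially on its weight space of weight $(1,\dots,1,0)$.

In a polynomial module of rank $n+1$, a vector of weight $(1,\dots,1,0,0)$ is killed by $\End(R)\otimes E_{n,n+1}$ and $\End(R)\otimes E_{n+1,n}$. It is therefore killed by the Lie algebra $\mf{sl}(R\otimes\C^2)$ which they generate, and this contains $\mf{sl}(R)\otimes E_{nn}$. So $N$ is not a truncation.
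\end{proof}

\section{Super duality}\label{sec:SD}

We now pass to infinite rank, identify the images of the standard objects, and give two applications.

\subsection{Super duality for finite $W$-superalgebras}
Let $\WW$ be a superspace with a countably infinite homogeneous basis. Let $W$ run over the subspaces spanned by finitely many basis vectors, and define
\[
\cP_\WW=\varprojlim_{W\subset\WW}\cP_W .
\]
An object is a family $M=(M_W)$ with isomorphisms $\Tr^W_{W'}M_W\cong M_{W'}$ that are compatible with composition. This is an abelian category, since truncation is exact. The $\mf c$-module $M^\la:=M_W^\la$ does not depend on $W$, provided $\Sch_\la(W)\neq0$. Put
\[
\cP=\cP_{\C^{\infty|0}},\qquad \ov\cP=\cP_{\C^{0|\infty}}.
\]

\begin{thm}[Super duality]\label{thm:SD}
For both types and all $V_0$, $R$ and $c$, the restriction functors
\[
\cP\longleftarrow\cP_{\C^{\infty|\infty}}\longrightarrow\ov\cP
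\]
are equivalences. The resulting equivalence $M\mapsto M^\natural$ satisfies $(M^\natural)^\la\cong M^\la$ as $\mf c$-modules. That is, for all $n$,
\[
M_{\C^{n|0}}\cong\bigoplus_\la M^\la\otimes\Sch_\la(\C^n),\qquad
M^\natural_{\C^{0|n}}\cong\bigoplus_\la M^\la\otimes\Pi^{|\la|}\Sch_{\la'}(\C^n).
\]
\end{thm}

\begin{proof}
Let $\WW'\subset\WW$ be spanned by infinitely many basis vectors. By \eqref{eq:limd},
\[
\cP_\WW\cong\varprojlim_d\,\varprojlim_{W\subset\WW}\cP^d_W,
\]
and likewise for $\WW'$. Fix $d$ and a $d$-large $W_0\subset\WW'$. The spaces containing $W_0$ are cofinal. By Theorem~\ref{thm:stab}, the inner limits for $\WW$ and for $\WW'$ both map equivalently to $\cP^d_{W_0}$. Restriction from $\WW$ to $\WW'$ is therefore an equivalence for each $d$, and hence in the limit. It preserves the multiplicity spaces.
\end{proof}

\begin{rem}
In \cite[\S6.5]{CW24} the passage to infinite rank uses Losev's decomposition, which involves the space $[f,\g_W]$. For $e\ne0$, the dimension of this space is unbounded as $W$ grows. We have therefore defined the infinite-rank categories as inverse limits, and we do not compare our functor with that of \cite{CW24}.
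\end{rem}

\subsection{Parabolic Verma modules and simple modules}
Take $\theta=\id_W$, so that $\pi_{0,W}$ maps $\cU_W[0]$ onto $\cH\otimes\cT_W$. For $x\in\gl(W)$, \eqref{eq:beta} gives
\[
\pi_{0,W}j_W(x)=1\otimes\big(\mu(x)-c_W\str x\big)
\]
for a scalar $c_W$. Let $\kappa_\cT$ be the constant $\kappa$ for the algebras $\cT_W$. By \eqref{eq:trans} and \eqref{eq:j}, the number $c'=c_W-\kappa_\cT\sdim W$ is independent of $W\ne0$. Also $c'-c$ is independent of $c$. We use the level $c'$ for $\cT_W$, and write $\cP^\cT_W$ and $\cP^\cT_\WW$ for its categories of polynomial modules.

Let $E$ be an $\cH$-module, and let $F\in\cP_W^\cT$ be homogeneous of degree $a$. By Lemma~\ref{lem:vermabasis}, the Verma module $\Delta_W(E,F):=\Delta(E\otimes F)$ is isomorphic to $S(Y_+)\otimes E\otimes F$ over $\gl(W)$. So it lies in $\cP_W$.

Let $L_W(E,F)$ be its quotient by the largest submodule with zero component in degree $a$. Among the quotients with degree $a$ component $E\otimes F$, it is the one in which no nonzero vector of degree $>a$ is killed by all elements of negative degree. It is simple if $E\otimes F$ is simple.

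\begin{lem}\label{lem:trverma}
For $W=W'\oplus W''$ there are canonical isomorphisms
\[
\Tr\Delta_W(E,F)\cong\Delta_{W'}(E,\Tr F),\qquad \Tr L_W(E,F)\cong L_{W'}(E,\Tr F).
\]
\end{lem}

\begin{proof}
By \eqref{eq:trans}, the degree $a$ component of $\Tr\Delta_W(E,F)$ is the $\cH\otimes\cT_{W'}\otimes\cT_{W''}$-module $E\otimes\Tr F$. There is nothing in lower degree. Hence $\Tr\Delta_W(E,F)$ receives a map from the Verma module over $\cU_{W'}\otimes\cT_{W''}$ induced from $E\otimes\Tr F$. As a $\cU_{W'}$-module, this Verma module is $\Delta_{W'}(E,\Tr F)$.

The $\id_{W''}$-weights of $Y_+$ are nonnegative, and the weight zero part is $Y_+\cap\g_{W'}$. By Lemma~\ref{lem:vermabasis}, the target is therefore the direct sum of the spaces $u(E\otimes\Tr F)$, over the ordered monomials $u$ in $\sigma(Y_+\cap\g_{W'})$. These monomials act through the generating map $\pi_{W',W''}\sigma$. The same lemma, applied to that generating map, gives the same decomposition of the source. This proves the first isomorphism.

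Thus $\Tr L_W(E,F)$ is a quotient of $\Delta_{W'}(E,\Tr F)$, with the same component in degree $a$. Let $v$ be a vector in it of degree $>a$ that is killed by $\cU_{W'}[<0]$. For $y\in Y_-\cap\g_{W'}$, the element $\sigma(y)$ acts through $\cU_{W'}[<0]\otimes\cT_{W''}$, so it kills $v$. The other weight vectors of $Y_-$ have negative $\id_{W''}$-weight, so they also kill $v$. Hence $v$ is killed by $\cU_W[<0]$, and $v=0$.
\end{proof}

These isomorphisms are the identity in degree $a$, so they are compatible with composition. A homogeneous $F\in\cP^\cT_\WW$ therefore defines objects $\Delta(E,F)$ and $L(E,F)$ of $\cP_\WW$. Theorem~\ref{thm:SD} for the tail algebras gives an equivalence $F\mapsto F^\natural$.

\begin{thm}\label{thm:verma}
For every $\cH$-module $E$ and every homogeneous $F\in\cP^\cT_{\C^{\infty|0}}$,
\[
\Delta(E,F)^\natural\cong\Delta(E,F^\natural),\qquad L(E,F)^\natural\cong L(E,F^\natural).
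\]
\end{thm}

\begin{proof}
Extend $F$ to $\widetilde F\in\cP^\cT_{\C^{\infty|\infty}}$. The objects $\Delta(E,\widetilde F)$ and $L(E,\widetilde F)$ restrict to the stated objects on the two sides.
\end{proof}

\subsection{Super duality for Whittaker modules}
Let $e=0$ and let $R$ be one-dimensional. Then $\cU_W=U(\g_W)$, $\mf c=\mf H$, $\kappa=0$ and $\beta_0=0$, and truncation is compatible with the inclusions $\g_{W'}\subset\g_W$. So $\cP_\WW$ is the category of all modules over $\g_\WW=\bigcup_W\g_W$ on which $x\mapsto x-c\str x$ is a polynomial action of $\gl(\WW)=\bigcup_W\gl(W)$.

Let $\zeta$ be a character of the nilradical $\mf N$ of a Borel subalgebra of $\mf H$. Extend it by zero to
\[
\mf N_\WW=\mf N\oplus\operatorname{span}\{E_{ik}\mid i<k\}\oplus\g_\WW[<0],
\]
where the basis of $\WW$ is indexed by the positive integers. Let $\cP(\zeta)\subset\cP$ and $\ov\cP(\zeta)\subset\ov\cP$ consist of the finitely generated modules on which $x-\zeta(x)$ is locally nilpotent for all $x\in\mf N_\WW$, and the center of $U(\mf H_{\bar0})$ is locally finite.

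\begin{cor}\label{cor:Wh}
For every $\zeta$ and $c$, super duality restricts to an equivalence $\cP(\zeta)\cong\ov\cP(\zeta)$. It matches the parabolic standard Whittaker modules, and the simple ones, by transposing the partition of the tail.
\end{cor}

\begin{proof}
A module is finitely generated if and only if it is not a directed union of proper submodules, and an equivalence preserves this property.

For a $\gl(\WW)$-weight $(m_1,m_2,\dots)$ of a polynomial module, consider the nonnegative integer $\sum_i im_i$. It is preserved by $\mf N$ and strictly lowered by the other two summands of $\mf N_\WW$. Hence local nilpotence needs to be checked only on $\mf N$. Apart from finite generation, the conditions defining $\cP(\zeta)$ and $\ov\cP(\zeta)$ thus depend only on the $\mf H$-modules $M^\la$, which are preserved.

By induction in stages, the parabolic standard Whittaker modules are the $\Delta(E,F)$ with $E$ a standard Whittaker module of $\mf H$ and $F$ a Schur module at level $c'$. The simple ones are the $L(E,F)$ with $E$ simple. Now apply Theorem~\ref{thm:verma}.
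\end{proof}

The same reasoning applies to any other class of modules defined by conditions on the $\mf H$-modules $M^\la$, such as weight modules or modules that are locally finite over a subalgebra of $\mf H$.

\subsection{Irreducible characters at finite rank}
In this subsection $V_0$ is arbitrary. We assume that $R$ is purely even or purely odd, and that \emph{the sizes of its Jordan blocks all have the same parity}. This holds, for example, if $R$ is irreducible.

Let $R_1,\dots,R_l$ be the eigenspaces of $h$ on $R$, in increasing order. The Dynkin grading of $\mf t_W$ is even, so the projection $\p\to\mf t_W(0)$ gives the Miura homomorphism
\[
\cT_W\longrightarrow\bigotimes_iU(\gl(R_i\otimes W)).
\]
We use the following result of Brundan and Kleshchev \cite[Theorem C and Chapter 7]{BK08}. If $W$ is purely even or purely odd, then every finite-dimensional simple $\cT_W$-module is a composition factor of the pullback of a finite-dimensional simple $\bigoplus_i\gl(R_i\otimes W)$-module.

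\begin{cor}\label{cor:char}
Let $F$ be a finite-dimensional simple $\cT_{\C^{0|n}}$-module. There are a level $c$ and a simple object $\mathbf F\in\cP^\cT_{\C^{\infty|\infty}}$, of some degree $a$, such that $\mathbf F_{\C^{0|n}}\cong F$ and $\mathbf F_{\C^N}$ is finite-dimensional and simple for $N\ge a$. For every simple $\cH$-module $E$, there is an isomorphism of $\mf c\oplus\gl(n)$-modules
\[
L_{\C^{0|n}}(E,F)\cong\bigoplus_{\la_1\le n}
L_{\C^N}\big(E,\mathbf F_{\C^N}\big)^\la\otimes\Pi^{|\la|}\Sch_{\la'}(\C^n),
\]
where in the summand indexed by $\la$ one may take any $N\ge\max(a,\la_1')$. Every finite-dimensional simple $\cU_{\C^{0|n}}$-module has the form $L_{\C^{0|n}}(E,F)$.
\end{cor}

\begin{proof}
Put $\kappa_i=\sum_{k<i}\sdim R_k$. For partitions $\la^{(i)}$ and scalars $c_i$, consider the $\cT_W$-module
\[
K_W=\bigotimes_i\Big(\Sch_{\la^{(i)}}(R_i\otimes W)\otimes\C_{(c_i+\kappa_i\sdim W)\str}\Big).
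\]
Let $W=W'\oplus W''$ and $x\in\gl(R_i\otimes W')$. Then $\gamma(x)=-\kappa_i\sdim W''\cdot\str x$. It follows that $\kappa_\cT=\sum_i\kappa_i\sdim R_i$, so $K_W$ is polynomial of level $c'=\sum_ic_i\sdim R_i$. It also follows that $\Tr K_W=K_{W'}$, and that $\cT_{W''}$ acts on this truncation by scalars. Thus $K=(K_W)$ is an object of $\cP^\cT_{\C^{\infty|\infty}}$, of degree $a=\sum_i|\la^{(i)}|$.

Every finite-dimensional simple module over a general linear Lie algebra is a twist of a polynomial one by a character. By the result just quoted, we may choose the $\la^{(i)}$ and $c_i$ so that $F$ is a composition factor of $K_{\C^{0|n}}$, after a parity shift if necessary. This determines $c'$, and hence $c$.

The algebra $\cT_W$ lies in degree zero. So by Theorem~\ref{thm:stab}, evaluation at an $a$-large $W$ is an equivalence on objects of degree $a$. Hence $K$ has finite length. By exactness, it has a composition factor $\mathbf F$ such that $F$ occurs in $\mathbf F_{\C^{0|n}}$.

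For $a$-large $W$, the module $\mathbf F_W$ is simple. Its $\theta$-weight zero space is then simple or zero over $\cU_W^\theta=\cT_W^\theta$ (here $V_0=0$), that is, over $\cT_{W'}\otimes\cT_{W''}$. The second factor acts by scalars. So $\mathbf F_{W'}$ is simple or zero for every $W'$. In particular $\mathbf F_{\C^{0|n}}\cong F$. For $N\ge a$ the module $\mathbf F_{\C^N}$ is nonzero, because $\Sch_\la(\C^N)\ne0$ for $|\la|=a$.

The formula now follows by evaluating the object $L(E,\mathbf F)$ at $\C^{0|n}$ and at $\C^N$.

Finally, let $M$ be a finite-dimensional simple $\cU_{\C^{0|n}}$-module. Its lowest eigenspace for $\id_W$ is a simple $\cH\otimes\cT_{\C^{0|n}}$-module. Since $\cT_{\C^{0|n}}$ is purely even, this module has the form $E\otimes F$, and $M\cong L_{\C^{0|n}}(E,F)$.
\end{proof}

\begin{rem}
If $V_0$ has the same pure parity as $R$, then $\g_{\C^N}$ is a Lie algebra. The right-hand side in Corollary~\ref{cor:char} then involves only simple modules over ordinary finite $W$-algebras, whose characters are studied in \cite{BK08,Los12,Los15}. If $R$ is irreducible, then $\mf c\oplus\gl(n)$ contains a maximal torus of $\g_e(0)$, so the formula gives the full character. The hypothesis on the Jordan blocks of $R$ is used only to construct $\mathbf F$. We have not removed it from Corollary~\ref{cor:char}; it plays no role in Theorems~\ref{thm:stab}, \ref{thm:SD} and \ref{thm:verma}.
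\end{rem}

\end{document}
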